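\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
We determine all higher secant dimensions of $Y\times\PP^m$, where $Y$ is any homogeneous projective variety of any simple algebraic group, in any equivariant embedding, and $m$ exceeds an absolute constant. Every secant variety either has the expected dimension or is a variety of matrices of bounded rank. This solves the simultaneous Waring problem for all these $Y$ and all sufficiently large systems. Most of the proof applies to varieties that are merely stable under an irreducible linear group. The main tool is a pair of collisions of points that create freely moving vectors in Terracini's tangent space.
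\end{abstract}

\title[Secant dimensions of products with projective spaces]{Secant dimensions of products of homogeneous varieties with projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and results}

We work over an algebraically closed field of characteristic $0$. Let $W$ be an irreducible module of dimension $w$ for an affine algebraic group $G$. An \emph{invariant variety} is an irreducible, closed, $G$-stable subvariety $Y\subseteq\PP W$ of dimension $d\geq1$. The main example is the \emph{minimal orbit} of a semisimple group, that is, a homogeneous variety in one of its equivariant embeddings. Let $C$ be a vector space of dimension $c=m+1$, and consider the Segre product
\[ X=Y\times\PP^m\subseteq\PP(C\otimes W). \]
We write $rX$ for the $r$-th secant variety of $X$. Its \emph{expected dimension} is $\min\{r(d+c),cw\}-1$, and it is \emph{defective} if its dimension is smaller.

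There is one obvious source of defects. The variety $rX$ lies in the variety $D_r$ of $c\times w$ matrices of rank at most $r$, and it equals $D_r$ for $r\geq w-d$. So $rX$ is defective for $w-d<r<\min\{c,w\}$. These are the \emph{unbalanced} defects of \cite{CGG,AOP}. We say that $X$ \emph{has only unbalanced defects} if $rX$ is non-defective for all $r\leq w-d$. In that case all secant dimensions are known:
\[ \dim rX=\min\{r(d+c)-1,\ \dim D_r\}\qquad\text{for all }r. \]

One would like an analogue of the Alexander--Hirschowitz theorem \cite{AH} for all homogeneous varieties; see \cite{BDG} for conjectures. Baur and Draisma \cite{BD} proved one for all embeddings in dimension at most $3$. Our main result treats all embeddings in all dimensions, in the presence of a linear factor.

\begin{thm}\label{thm:main}
There is an absolute constant $m_0$ with the following property. If $Y$ is the minimal orbit in any non-trivial irreducible representation of any simple algebraic group, and $m\geq m_0$, then $Y\times\PP^m$ has only unbalanced defects.
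\end{thm}

No assumption is made on the secant varieties of $Y$ itself, which may be defective or of unknown dimension. The theorem can be read as a statement about simultaneous decompositions, a problem that goes back to Terracini \cite{Ter} and is also studied under the name of Grassmann defectivity \cite{BBCC}.

\begin{cor}\label{cor:grass}
Let $Y$ be as in Theorem \ref{thm:main}, and let $m_0<c\leq r\leq w$. The $c$-dimensional subspaces of $W$ that lie in the span of $r$ points of $Y$ form a family of dimension $\min\{rd+c(r-c),c(w-c)\}$. In particular, the least number of points of $Y$ whose span contains $c$ general vectors is
\[ \max\{c,\lceil cw/(c+d)\rceil\}. \]
\end{cor}

Theorem \ref{thm:main} rests on a result that needs no homogeneity. For general $y\in Y$ let $T_y\subseteq O_y\subseteq W$ be the affine tangent space and the second osculating space, and put $h=\dim O_y/T_y$.

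\begin{thm}\label{thm:inv}
For every $\delta>0$ there is a constant $M$ with the following property. Let $Y$ be an invariant variety with $d\geq2$, and suppose that
\begin{enumerate}
\item $h\geq4d$ and $w\geq\delta d^2$, or
\item $h\geq2d-1$ and $w\geq Md^2$.
\end{enumerate}
If $c\geq3$ and $c^2w\geq Md^3$, then $Y\times\PP^m$ has only unbalanced defects.
\end{thm}

Call a minimal orbit \emph{linear} if it is a linearly embedded projective space or a quadric hypersurface.

\begin{cor}\label{cor:semi}
There is an absolute constant $M$ with the following property. Let $Y$ be a minimal orbit of a semisimple group with $d\geq M$ and without a linear factor of dimension greater than $0.99\,d$. If $c\geq3$ and $c^2w\geq Md^3$, then $Y\times\PP^m$ has only unbalanced defects. The last inequality holds whenever $c\geq32\sqrt{Md}$.
\end{cor}

As far as we know, these results are new. The general theorem of Blomenhofer and Casarotti \cite{BC1} leaves open all $r$ within $d+c$ of the critical value $cw/(d+c)$. For Veronese and Segre--Veronese varieties $Y$ of degrees at least $3$, the results of \cite{BCC} and \cite[Theorem 1.2]{ABGO} leave open about $m$ values of $r$. Systems of forms were also studied in \cite{CC}, systems of skew-symmetric forms in \cite{AW}, and products with $\PP^1$ in \cite{Bal}. For $v_2(\PP^n)\times\PP^m$, Abo and Brambilla \cite{AB} conjectured a complete list of defects, and Dole\v{z}\'alek and Ken \cite{DK} proved non-defectivity for $m\geq3$ and $n\gg m^3$. Together with Theorem \ref{thm:main}, their result shows that only finitely many of these products with $m\geq3$ have a defect that is not unbalanced.

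We do not compute $m_0$ or $M$, and we do not obtain a classification for small $m$. Some lower bound on $m$ is necessary. For instance, $v_2(\PP^n)\times\PP^2$ has a defect that is not unbalanced for every odd $n\geq3$; see \cite{AB}.

Our starting point is the splitting method of Abo, Ottaviani and Peterson \cite{AOP}. View $C\otimes W$ as a sum of $c$ copies of $W$, called \emph{layers}, and move each of $r$ general points of $X$ into a layer. The tangent space to $X$ then contributes $T_y$ to that layer and the point $y$ to all others. For example, take $Y=v_3(\PP^2)$, $c=3$ and $r=6$. Two tangent spaces and four points fill each layer, so $6X$ is the whole space. For $c=2$ and $r=5$, the two layers receive $11$ and $9$ dimensions instead of $10$ and $10$, and $5X$ is in fact defective \cite{BD}.

In general each layer should receive $x=(w-r)/d$ tangent spaces, and $x$ is rarely an integer. We absorb the rounding errors by letting points collide so that some vectors in the limit move independently. Rado's theorem then replaces the exact statement by two statements with room to spare. Collisions have been used in interpolation before, for instance in \cite{Gal,GO}. We also rely on the stationarity argument of {\AA}dlandsvik \cite{Ad}, Nenashev \cite{Nen}, and Blomenhofer and Casarotti \cite{BC1,BC2}.

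Section \ref{sec:pairs} sets up the language and Section \ref{sec:deg} describes the degenerations. Sections \ref{sec:many} and \ref{sec:few} prove Theorem \ref{thm:inv}. Section \ref{sec:mat} treats six series of minimal orbits that need a separate argument, and Section \ref{sec:orbits} proves Theorem \ref{thm:main} and the corollaries.

\section{The approach by pairs of subspaces}\label{sec:pairs}

\subsection{Configurations}

We use the same letter for a point of $Y$, the corresponding line in $W$, and a vector spanning that line. A \emph{pair} consists of subspaces $S\subseteq R$ of $W$. Its \emph{size} is $\dim S$ and its \emph{load} is $\dim R/S$. It is \emph{bare} if $S=R$. We call $(y,y)$ a \emph{point} and $(y,T_y)$ a \emph{tangent pair}. A \emph{type} is an irreducible $G$-stable family of pairs of constant size and load.

A \emph{configuration} is a finite list of types. Its \emph{span} is
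\[ \sum_i\,(C\otimes S_i+\gamma_i\otimes R_i)\subseteq C\otimes W, \]
where the $(S_i,R_i)$ are independent general members of these types and the $\gamma_i\in C$ are general. We will also allow \emph{triples}: three pairs, chosen together, that have the same $S$ but independent $\gamma_i$. The size of a triple is counted once.

All our configurations have total size $r$. The \emph{excess} of a configuration is
\[ e=(\text{total load})-c(w-r). \]
The span has dimension at most $cw+\min\{0,e\}$, and the configuration is \emph{good} if equality holds. By Terracini's lemma, $rX$ is non-defective if and only if the configuration of $r$ tangent pairs is good. We use throughout that the dimension of a span can only drop under specialisation.

Let $C=\bigoplus_jC_j$ with $\dim C_j=c_j$. Assign each non-bare pair to some $C_j$, with the members of a triple going to three different summands. The $j$-th \emph{block} is the configuration in $C_j\otimes W$ that consists of the pairs assigned to $C_j$ and the bare pairs $(S,S)$ for all remaining spaces $S$. Blocks contain no triples, and their excesses add up to $e$.

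\begin{lm}[see \cite{AOP}]\label{lm:split}
If all blocks are good, and their excesses are all $\leq0$ or all $\geq0$, then the configuration is good.
\end{lm}

\begin{proof}
Specialise each $\gamma_i$ to a general vector of its summand. The span becomes the direct sum of the spans of the blocks.
\end{proof}

To split \emph{proportionally}, divide a circle into half-open arcs of relative lengths $c_j/c$, and space the pairs of each type evenly on the circle. The three positions in a triple count as three types, and are placed a third of a turn apart. This is allowed when all $c_j\leq c/3$. Each block receives its proportional share of each type, rounded up or down. So its excess differs from $ec_j/c$ by at most the sum of the loads of the types.

\subsection{General subspaces}

The first two lemmas hold for any irreducible module $V$. In both, a \emph{family} is an irreducible, group-stable family of subspaces of $V$ of constant dimension.

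\begin{lm}\label{lm:avg}
If $U\subseteq V$ is fixed and $F$ is a general member of a family, then $\dim(F\cap U)\leq\dim F\cdot\dim U/\dim V$.
\end{lm}

\begin{proof}
This is a standard slope argument. The generic value $k(U)$ of $\dim(F\cap U)$ satisfies $k(U+U')+k(U\cap U')\geq k(U)+k(U')$. Hence the non-zero subspaces maximising $k(U)/\dim U$ are closed under sums. The largest of them is a submodule, so it is $V$.
\end{proof}

The next lemma is a form of the stationarity lemma of \cite{BC1,BC2}.

\begin{lm}\label{lm:stat}
Take finitely many independent general members of some families. Suppose that one of them, $F$, meets the sum of the others non-trivially. Then the sum becomes $V$ after adding $\dim F$ further general members of each family.
\end{lm}

\begin{proof}
Let $U_t$ be the sum of the members other than $F$ and of $t$ further members of each family. Since $F\cap U_0\neq0$, we have $F\cap U_t=F\cap U_{t+1}\neq0$ for some $t<\dim F$. Replacing one summand of $U_t$ by another general member of its family therefore leaves $F\cap U_t$ unchanged. Doing this repeatedly, we see that $F\cap U_t$ depends on $F$ only. So the vectors that lie in a general $U_t$ form a non-zero submodule, and $U_t=V$.
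\end{proof}

\begin{lm}\label{lm:rado}
Let $U$ be a subspace and $Z_1,\ldots,Z_t$ non-empty subsets of a vector space. Suppose that $\dim\la U,Z_i:i\in J\ra$ depends only on $|J|$. Then one can choose $s$ vectors from each $Z_i$ that span, together with $U$, a space of dimension
\[ \min\{\dim U+ts,\ \dim\la U,Z_1,\ldots,Z_t\ra\}. \]
\end{lm}

\begin{proof}
Write $\rho(|J|)$ for the dimension in the hypothesis. By Rado's theorem on independent transversals \cite{Rado}, in its deficiency form, the largest attainable dimension is $\min_j(\rho(j)+s(t-j))$. Submodularity makes $\rho$ concave, so the minimum is attained at $j=0$ or $j=t$.
\end{proof}

Let $\II:S^2T_y\to O_y/T_y$ be the second fundamental form. It is surjective and factors through $S^2(T_y/y)$.

\begin{lm}\label{lm:quad}
Let $U\supseteq T_y$, let $k\leq s\leq d$, and let $P\subseteq T_y$ be general of dimension $s$. If $\dim(O_y+U)/U\geq kd-\binom k2$, then $\II(P,P)$ has dimension at least $ks-\binom k2$ modulo $U$.
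\end{lm}

\begin{proof}
The dual of $(O_y+U)/U$ is a space of quadratic forms in $d$ variables, and we need the dimension of its restriction to a general $s$-dimensional subspace. By Borel's fixed point theorem and semicontinuity, we may assume that the space is spanned by a set of monomials $z_iz_j$ that is closed under lowering indices. Restrict to $z_1,\ldots,z_s$. If $z_kz_s$ is in the set, then so are all $z_iz_j$ with $i\leq k$ and $j\leq s$, and we are done. Otherwise the restriction kills at most $(k-1)(d-s)$ monomials, and again at least $ks-\binom k2$ remain.
\end{proof}

\subsection{Critical values}\label{ssec:crit}

For $w-d\leq r\leq w$, a general $r$-dimensional subspace of $W$ is spanned by its points on $Y$. This shows that $rX=D_r$ for $r\geq w-d$. For $r\leq\min\{c,w-d\}$, put the $r$ tangent pairs in different layers. One tangent space and $r-1$ general points are independent, so $rX$ is non-defective by Lemma \ref{lm:split}.

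We may therefore assume that $c<w-d$, and hence that $cw/(c+d)<w-d$. It suffices to treat the \emph{critical} values of $r$, namely the floor and the ceiling of $cw/(c+d)$. For these, the configuration of $r$ tangent pairs satisfies
\begin{equation}\label{eq:crit}
|e|<c+d,\qquad x:=\frac{w-r}d\geq1,\qquad r=cx+\frac ed.
\end{equation}

Each proof below starts from a sequence of counterexamples with $r$ critical, and shows that infinitely many of its members are good. We pass to subsequences freely, and inequalities are meant for all sufficiently late members. The symbols $o$ and $O$ refer to the sequence, and are uniform over all blocks and layers.

\section{Three degenerations}\label{sec:deg}

The first degeneration \emph{merges} points into other pairs. Suppose that a configuration contains $t$ pairs of one type, whose general member comes with a general point $y\in Y$ such that $y\subseteq S\subseteq T_y\subseteq R\subseteq O_y$. Suppose that it also contains $ts$ points, where $s\leq\dim T_y/S$. For each of the $t$ pairs choose a general $P\subseteq T_y$ of dimension $s$. Let $g\geq s$, and assume that $\II(P,P)$ has dimension at least $g$ modulo $R$.

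Delete the $ts$ points. The \emph{minus version} replaces each of the $t$ pairs by $(S+P,R)$. The \emph{plus version} replaces it by $(S+P,R')$, where $R'$ is general subject to $R\subseteq R'\subseteq R+\II(P,P)$ and $\dim R'/R=g$. The new excesses are $e-ts$ and $e+t(g-s)$.

\begin{lm}\label{lm:merge}
If both versions are good, then so is the original configuration.
\end{lm}

\begin{proof}
For each of the $t$ pairs choose a basis $u_1,\ldots,u_s$ of $P$. Let $s$ of the points approach $y$ along arcs $y_l=y+\epsilon u_l+\epsilon^2v_l+\cdots$, so that $2v_l\equiv\II(u_l,u_l)$ modulo $T_y$. The span contains
\[ C\otimes\epsilon^{-1}(y_l-y)\qquad\text{and}\qquad\gamma\otimes\epsilon^{-2}(y_l-y-\epsilon u_l). \]
Its limit therefore contains the span $U$ of the minus version, and also all $\gamma\otimes\II(u_l,u_l)$.

Now $U$ does not depend on the bases. Apply Lemma \ref{lm:rado} to the $t$ sets $\{\gamma\otimes\II(u,u):u\in P\}$, taken modulo $U$. Its hypothesis holds because the $t$ pairs are independent and of the same type. By semicontinuity, general bases do as well as the vectors that it provides. So the original span has dimension at least the minimum of $\dim U+ts$ and the dimension of the span of the plus version. Both numbers are at least $cw+\min\{0,e\}$.
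\end{proof}

The second degeneration needs no points. Suppose that $d\geq2$ and $h\geq2d-1$. For general $u,v\in T_y$ put $P=\la u,v\ra$ and $S=y+P$. By Lemma \ref{lm:quad}, $\dim\II(P,P)=3$. Define a triple $(S,R_0),(S,R_1),(S,R_2)$ by
\[ R_0=T_y+\II(P,P),\qquad R_1=T_y+\la\II(u,u)\ra, \]
and either $R_2=T_y+\la\II(v,v)\ra$ (\emph{minus version}) or $R_2=R_0$ (\emph{plus version}). The loads are $d+1$, $d-1$ and $d\mp1$. Replacing $3t$ tangent pairs by $t$ triples of one version changes the excess to $e\mp t$.

\begin{lm}\label{lm:triple}
If both resulting configurations are good, then so is the original one.
\end{lm}

\begin{proof}
Take a formal parametrisation $\phi(z)=y+z+\frac12\II(z,z)+\cdots$ of $Y$ at $y$. Put three tangent pairs at $y_i=\phi(\epsilon z_i)$, where $(z_0,z_1,z_2)=(0,u,\lambda v)$ and $\lambda\neq0$. We have
\[ y_j-y_i-d\phi_{\epsilon z_i}(\epsilon z_j-\epsilon z_i)=\tfrac12\epsilon^2\,\II(z_j-z_i,z_j-z_i)+O(\epsilon^3). \]
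So the limit of the span contains $C\otimes S$ and all $\gamma_i\otimes Q_i$, where $Q_i$ is spanned by $T_y$ and the two vectors $\II(z_j-z_i,z_j-z_i)$ with $j\neq i$.

Next replace $\gamma_1$ by $\gamma_0+\epsilon\gamma_1$ and take a second limit. It contains
\[ \gamma_0\otimes(Q_0+Q_1)=\gamma_0\otimes R_0\qquad\text{and}\qquad\gamma_1\otimes(Q_0\cap Q_1)=\gamma_1\otimes R_1. \]
We obtain the minus version together with the single vector $\gamma_2\otimes\II(u-\lambda v,u-\lambda v)$. Only this vector depends on $\lambda$. As $\lambda$ varies, it spans the plus version modulo the minus version. Conclude with Lemma \ref{lm:rado} as before, now with $s=1$.
\end{proof}

The third degeneration recovers the dimensions that are lost when subspaces in one layer meet. Partition the non-bare pairs into ordered groups $I_1,\ldots,I_c$. For $i\in I_k$ choose a subspace
\[ N_i\subseteq R_i\cap\sum_{j\in I_k,\ j<i}R_j \]
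and a \emph{target} $\theta(i)\neq k$. Write $\ell_i$ for the load of the $i$-th pair, and put
\begin{align*}
U_k&=\sum_{\text{all }i}S_i+\sum_{i\in I_k}R_i+\sum_{\theta(i)=k}N_i,\\
u_k&=r+\sum_{i\in I_k}(\ell_i-\dim N_i)+\sum_{\theta(i)=k}\dim N_i.
\end{align*}
Note that $\sum_ku_k=cw+e$.

\begin{lm}\label{lm:over}
Suppose that $\dim U_k\geq\min\{w,u_k\}$ for all $k$, and that the $u_k$ are all $\leq w$ or all $\geq w$. Then the configuration is good.
\end{lm}

\begin{proof}
Let $\beta_1,\ldots,\beta_c$ be a basis of $C$, and let $n$ exceed all indices. For $i\in I_k$ set $\gamma_i=\beta_k+\epsilon^{n-i}\beta_{\theta(i)}$. Write $v\in N_i$ as $\sum_{j<i}v_j$ with $v_j\in R_j$ and $j\in I_k$. Then
\[ \gamma_i\otimes v-\sum_{j<i}\gamma_j\otimes v_j=\epsilon^{n-i}\bigl(\beta_{\theta(i)}\otimes v+O(\epsilon)\bigr). \]
So the limit of the span contains $\bigoplus_k\beta_k\otimes U_k$.
\end{proof}

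\section{Secant dimensions with many points per layer}\label{sec:many}

Suppose that Theorem \ref{thm:inv} fails. Then there is a sequence of counterexamples with
\[ \Theta:=c^2w/d^3\to\infty,\qquad w\geq\delta d^2,\qquad h\geq2d-1, \]
in which $h\geq4d$ or $w/d^2\to\infty$. Since $c<w$, we have $w\to\infty$. We claim that
\begin{equation}\label{eq:growth}
rc/d^2\to\infty\qquad\text{and}\qquad r^2/d^3\to\infty.
\end{equation}
If $c\leq d$, then $r+1\geq cw/2d$. Hence $(r+1)c/d^2\geq\Theta/2$ and $(r+1)^2/d^3\geq\delta\Theta/4$. If $c>d$, then $r+1\geq w/2$, while $(cw/d^2)^2\geq\Theta$ and $w^2/d^3\geq\delta^{3/2}w^{1/2}$. This proves the claim.

In this section we assume that $x\to\infty$, so that $r\sim cx$ by \eqref{eq:crit}. Bounded $x$ is treated in Section \ref{sec:few}.

We first choose two block sizes. Put $a=d^2/r$ and $\mu=\min\{c,x,r/d\}$. By \eqref{eq:growth}, $a=o(c)$ and $a=o(r/d)$. Also $a=o(x)$: for $c\leq d$ this follows from $x\sim r/c\geq r/d$, and for $c>d$ the number $a$ is bounded. Thus $a=o(\mu)$. The integers
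\[ b=\lceil\sqrt{a\mu}\,\rceil,\qquad b'=\max\{b,\lceil112d/x\rceil\} \]
therefore satisfy
\begin{equation}\label{eq:b}
d^2=o(br),\qquad b=o(x),\qquad b\leq b'\leq d,\qquad db'=o(r).
\end{equation}
If $c\to\infty$ then $b'=o(c)$, and if $c$ is bounded then $b'=1$. In both cases $c$ is a sum of integers $c'$ with $b'\leq c'<2b'$ and $c'\leq c/3$.

\subsection{Forming triples}

Apply Lemma \ref{lm:triple} with $t=\lceil16dc/b'\rceil$. We have $t\leq cx/7+1$ and $|e|<c+d\leq t/2$. Split each version proportionally into blocks of the sizes $c'$. The proportional share of the excess $e\mp t$ has absolute value between $8d$ and $50d$, and the rounding error is at most $6d$. So all blocks of one version have excesses of the same sign, and by Lemma \ref{lm:split} it suffices to show that each block is good.

Such a block has excess at most $56d$ in absolute value. It contains at least $c'x/3$ tangent pairs and at least $r/3$ points.

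\subsection{Merging}

In this block, apply Lemma \ref{lm:merge} to $t'$ tangent pairs, where
\[ s=\max\{2,\lceil1024d/x\rceil\},\qquad g=2s-1,\qquad t'=\lceil256dc'/s\rceil. \]
Here $s\leq d$, and this value of $g$ is permitted by Lemma \ref{lm:quad}. There are enough tangent pairs because $t'\leq c'x/4+1$, and enough points because $t's=O(dc')=o(r)$. Since $t'(s-1)\geq128dc'$, each version has excess of absolute value at least $72dc'$ and at most $O(dc')$.

Split each version proportionally into blocks of sizes $c''$ with $b\leq c''<2b$. There are at most four non-bare types: tangent pairs, merged pairs, and two types coming from triples. Each has load at most $2d$. So the new blocks have excesses $e''$ of one sign, with
\begin{equation}\label{eq:excess}
64dc''\leq|e''|=O(dc'').
\end{equation}
It remains to show that each of these blocks is good. It contains at least $r/4$ points.

\subsection{The final blocks}

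The bare pairs have size $1$, $3$ or $s+1$, so there are at most seven types. Each type gives a family of subspaces in the irreducible $(\mathrm{GL}_{c''}\times G)$-module of dimension $c''w$. By \eqref{eq:b}, these subspaces have dimension at most
\[ c''(s+1)+2d\leq2b(3+1024d/x)+2d\leq9d. \]
Those coming from points have dimension $c''$.

The subspaces that do not come from points have total dimension at most $c''w+O(dc'')-c''r/4$. Adding $9d$ members of each family raises this by $O(d^2)=o(c''r)$, which is not enough to fill the module. By Lemma \ref{lm:stat} these subspaces are independent. Hence, if the whole sum is not direct, then a subspace coming from a point meets the sum of the others.

Suppose that $e''<0$. Adding $c''$ members of each family adds at most $63dc''$ dimensions, which by \eqref{eq:excess} cannot fill the module. By Lemma \ref{lm:stat} the sum is direct.

Suppose that $e''>0$. Discard the families with fewer than $c''$ members, and discard $c''$ members of each other family. By \eqref{eq:excess} the remaining dimensions add up to more than $c''w$. So a subspace coming from a point meets the sum of the other remaining ones. By Lemma \ref{lm:stat}, restoring the $c''$ members of each family fills the module. This settles the case $x\to\infty$.

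\section{Secant dimensions with few points per layer}\label{sec:few}

We keep the sequence of Section \ref{sec:many}, but now assume that $x$ is bounded. We may take $q=\lfloor x\rfloor\geq1$ to be constant, so that
\[ qd\leq w-r<(q+1)d. \]
By \eqref{eq:crit} and \eqref{eq:growth} we have $c/d\to\infty$, and hence $r\geq w/2-1$.

Write $c=\sum c_j$, where one summand lies in $[d,2d)$ and all others equal $d$. Since $dx$ is an integer, $\sum\lfloor c_jx\rfloor=\lfloor cx\rfloor$ and $\sum\lceil c_jx\rceil=\lceil cx\rceil$. If $e\leq0$, we can therefore give block $j$ at most $\lfloor c_jx\rfloor$ tangent pairs. If $e\geq0$, we can give it at least $\lceil c_jx\rceil$. Turning points into tangent pairs only enlarges the summands of the span. So it suffices to treat a block of size $c'\in[d,2d)$ with $r'$ tangent pairs and $r-r'$ points, where $r'$ is the floor or the ceiling of $c'x$. Its excess is less than $d$ in absolute value, and $qc'\leq r'\leq(q+1)c'$. In particular $r'=O(d)$.

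\subsection{The case where $w/d^2\to\infty$}

Apply Lemma \ref{lm:merge} to all tangent pairs, with $s=d$ and $g=2d-1$. This uses $O(d^2)=o(r)$ points. Split each version proportionally into single layers. Apart from points, a layer contains $O(d)$ subspaces of $W$ of dimension at most $3d$, from at most two families. These are independent by Lemma \ref{lm:stat}. General points remain independent until $W$ is filled, so every layer is good.

In the minus version all loads are zero. In the plus version every layer has load at least $q(2d-1)\geq(q+1)d-1\geq w-r$. So Lemma \ref{lm:split} applies to both versions.

\subsection{The case where $w=O(d^2)$}

Now $d\to\infty$ and $h\geq4d$. Apply Lemma \ref{lm:merge} to all tangent pairs, with $s=\lceil d^{2/3}\rceil$ and $g=2s-1$. Split each version proportionally into blocks of sizes $c''\in[s,2s)$. The proportional share of the excess has absolute value at least $s(s-1)-d$, and the rounding error is $O(d)$. So the excesses have one sign, and it suffices to show that each block is good. It has between $qc''$ and $(q+1)c''$ non-bare pairs, all of one type and of load $d+o(d)$.

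Apply Lemma \ref{lm:merge} to all these pairs once more, with parameters $s'=\lceil0.6d\rceil$ and $g'=3s'-3$. Lemma \ref{lm:quad} permits this, since $h-g\geq3d$. The two mergers use $O(d^{5/3})=o(r)$ points, and the pairs other than points now have total dimension $O(d^{5/3})=o(w)$. The new load is $0.4d+o(d)$ in the minus version and $2.2d+o(d)$ in the plus version.

We apply Lemma \ref{lm:over} to each version. Let $y_i$ be the point underlying the $i$-th pair, and write $T_i$ and $O_i$ for its tangent and osculating spaces. Form $c''$ groups of $q$ or $q+1$ pairs. Put $N_i=T_i\cap\sum_{j<i}T_j$, the sum being taken within the group. By Lemma \ref{lm:avg}, $\dim N_i=O(1)$. Give the $p$-th member of $I_k$ the target $k+p$ modulo $c''$. Then each layer is the target of at most $q+1$ pairs, from different groups. Since $0.4(q+1)<q$ and $2.2q>q+1$, all $u_k$ are at most $w$ in the minus version and at least $w$ in the plus version.

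To compute $\dim U_k$ we build $U_k$ step by step. Start with $\sum_{i\in I_k}T_i$, which has dimension $\sum_{i\in I_k}(d+1-\dim N_i)$.

Suppose that $i\in I_l$ has target $k$. The points $y_j$ with $j\in I_l\setminus\{i\}$ are independent modulo $T_i$, and $y_i\not\subseteq N_i$. So the sum $N_i+\sum_{j\in I_l}y_j$ is direct. It has bounded dimension and is a general member of a $G$-stable family, chosen independently of the other groups. By Lemma \ref{lm:avg} it meets the space built so far trivially. Add these sums one at a time. Then add the points $y_j$ underlying the remaining pairs other than points; they too are general and independent.

Next add, pair by pair, the data chosen in the mergers. For a given $i$, let $U'$ be the sum of the $R_j$ over all pairs $j\neq i$ other than points. It has dimension $o(w)$ and does not depend on $y_i$. By Lemma \ref{lm:avg} it meets $T_i$ in dimension $o(d)$, and $O_i$ in dimension $o(h)$. The space built so far lies in the sum of $U'$, of a space of bounded dimension, and of the part of the $i$-th pair that was already added. It does not depend on the choices still to be added. There are two cases.

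If $i\notin I_k$, then $T_i$ has dimension $d-o(d)$ modulo the space built so far. The general subspace $S_i\subseteq T_i$ through $y_i$ has dimension at most $0.7d$, so it adds $\dim S_i-1$ dimensions.

If $i\in I_k$, then $T_i\supseteq S_i$ is already present. Before each of the at most two enlargements leading from $T_i$ to $R_i$, the space $O_i$ has dimension at least $h-o(h)\geq3d$ modulo the space built so far. By Lemma \ref{lm:quad} the enlargements add $g$ and $g'$ dimensions, respectively.

Finally add the points of the configuration, which are general. This gives $\dim U_k=\min\{w,u_k\}$, and completes the proof of Theorem \ref{thm:inv}.

\section{Secant dimensions for six series of matrices}\label{sec:mat}

The following minimal orbits consist of matrices of rank $\rho\leq2$ in a subspace $\tilde W\subseteq E\otimes E$, where $\dim E=n$. In the last row $E=V\oplus V^*$, and $V\otimes V^*$ is viewed inside $S^2E$.
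\[
\begin{array}{l|c|c|c}
Y&\tilde W&\rho&d\\\hline
v_2(\PP^{n-1})&S^2E&1&n-1\\
\text{Grassmannian of planes}&\bigwedge^2E&2&2n-4\\
v_2(\text{quadric})&S^2E&1&n-2\\
\text{orthogonal Grassmannian of planes}&\bigwedge^2E&2&2n-7\\
\text{symplectic Grassmannian of planes}&\bigwedge^2E&2&2n-5\\
\text{point-hyperplane flags in }\PP V&V\otimes V^*&2&n-3
\end{array}
\]
For these series Theorem \ref{thm:inv} requires $c$ to be of order at least $\sqrt d$. The next proposition closes the gap.

\begin{prop}\label{prop:mat}
There is a constant $c_0$ such that $Y\times\PP^m$ has only unbalanced defects whenever $Y$ is in the table and $c_0\leq c\leq d$.
\end{prop}

Take a sequence of counterexamples with $c\leq d$ and $c\to\infty$. In all six series $w=O(d^2)$ and $w/d=n/2\rho+O(1)$. Hence $q:=r/c=w/(c+d)+O(1)$ is of the same order as $d$, and
\begin{equation}\label{eq:room}
n-2\rho q=\frac{nc}{c+d}+O(1)\geq\frac c4-O(1).
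\end{equation}

\subsection{Supports}

For subspaces $F,F'\subseteq E$ write $F\cdot F'=\tilde W\cap(F\otimes F'+F'\otimes F)$. In the last series we only use sums of a subspace of $V$ and a subspace of $V^*$. A decomposition $E=\bigoplus F_i$ then gives $\tilde W=\bigoplus_{i\leq j}F_i\cdot F_j$.

Each $y\in Y$ lies in $E_y\cdot E_y$ for a unique $E_y$ of dimension $\rho$. In the first two series $W=\tilde W$ and $T_y=E_y\cdot E$. In the other four, $W$ is a hyperplane in $\tilde W$, and $E_y$ is isotropic for an invariant non-degenerate form on $E$. There $T_y$ has codimension at most $3$ in $E_y\cdot E$ and contains $E_y\cdot E_y^\perp$.

The \emph{support} of a tangent pair is $F=E_y$. For a member of a triple, write $u=\xi y$ and $v=\eta y$ with $\xi,\eta$ general in the Lie algebra, and take the support $F=E_y+\xi E_y+\eta E_y$. In both cases $\dim F\leq6$, $S\subseteq F\cdot F$ and $R\subseteq F\cdot E$. Apply Lemma \ref{lm:stat} to $E$, or in the last series to $V$ and $V^*$ separately. By \eqref{eq:room} we obtain:
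\begin{quote}
$(*)$ The supports of at most $2q+c/20+O(1)$ general tangent pairs and $O(1)$ general triples are in direct sum.
\end{quote}

For $j\leq q+O(1)$ and general points, let $\nu(j)$ be the dimension of $T_y\cap(T_{y_1}+\cdots+T_{y_j})$. The corresponding intersection of the spaces $E_y\cdot E$ and $\sum_iE_{y_i}\cdot E$ is $\bigoplus_iE_y\cdot E_{y_i}$. It has dimension $\tau j$, where $\tau\in\{1,2,4\}$ depends on the series. In the last four series $E=E_{y_1}\oplus E_{y_i}^\perp$ for $i\neq1$, so $E_{y_i}\cdot E\subseteq T_{y_i}+E_{y_1}\cdot E$. Thus $\sum_iT_{y_i}$ has codimension at most $3$ in $\sum_iE_{y_i}\cdot E$, and
\begin{equation}\label{eq:nu}
\tau j-6\leq\nu(j)\leq\tau j.
\end{equation}

\subsection{Balancing the layers}

If $|e|<20c$, apply Lemma \ref{lm:triple} with $t=40c$ and treat each version separately. We may then assume that the excess, still denoted $e$, satisfies $|e|\geq20c$.

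Index the groups $I_k$ by $k$ modulo $c$. If there are triples, then for each $k$ put the members of $40$ triples in $I_k$, $I_{k+3}$ and $I_{k+6}$. Distribute the tangent pairs proportionally, and put them first in each group. Take $N_i=R_i\cap\sum_{j<i}R_j$. Provisionally give every member of $I_k$ the target $k+1$.

The groups differ by at most one tangent pair, so the totals $\sum_{i\in I_k}\dim N_i$ differ by $O(d)$. The total load of $I_1\cup\cdots\cup I_k$ is within $O(d)$ of its proportional share. Therefore the partial sums
\[ \Delta_k=\sum_{j=1}^k(u_j-w-e/c) \]
satisfy $|\Delta_k|\leq Bd$ for a constant $B$, and $\Delta_c=\Delta_0=0$.

We now change to $k+1$ the targets of $O(1)$ tangent pairs in $I_{k-1}$. We choose them so that their spaces $N_i$ have total dimension $f_k$ with $|f_k-\Delta_k-Bd|\leq10$. To do so, take the largest values $\nu(j)$ for as long as they fit, and then one further value. By \eqref{eq:nu} the largest values are of order $d$ and consecutive values differ by at most $10$, so this works.

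The change replaces $u_k$ by $u_k-f_k+f_{k-1}$, which is within $20$ of $w+e/c$. Since $|e|\geq20c$, the new $u_k$ are all $\leq w$ or all $\geq w$.

\subsection{The dimension of a layer}

Fix $k$, and let $J\subseteq I_{k-2}$ be the set of pairs redirected to layer $k$. A triple has at most one member in $I_k\cup I_{k-1}\cup I_{k-2}$. Let $F_i$ be the support of the $i$-th pair. Let $F$, $F'$, $F''$ and $F_J$ be the sums of the supports in $I_k$, $I_{k-1}$, $I_{k-2}$ and $J$, respectively. By $(*)$, the sums $F+F'+F_J$ and $F+F''$ are direct. Within each group we have
\[ S_i\subseteq F_i\cdot F_i\qquad\text{and}\qquad N_i\subseteq\bigoplus_{j<i}F_i\cdot F_j. \]
So the $S_i$ and $N_i$ with $i\in I_{k-1}$ are independent subspaces of $F'\cdot F'$. Those with $i\in J$ are independent subspaces of $F_J\cdot F''$. The space $\sum_{i\in I_k}R_i$ lies in $F\cdot E$ and has dimension $\sum_{i\in I_k}(\dim R_i-\dim N_i)$. The sum of $F\cdot E$, $F'\cdot F'$ and $F_J\cdot F''$ is direct. Hence all these spaces contribute to $U_k$ as counted in $u_k$.

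They all lie in
\[ Z=W\cap(F\cdot E+F'\cdot F'+F_J\cdot E), \]
which depends only on the pairs in $I_k\cup I_{k-1}\cup J$. Choose $\lfloor c/20\rfloor$ further general points $y$. By $(*)$, the spaces $E_y\cdot F_i$ with $i\in I_{k-1}$ are independent modulo $Z$. So $Z$ has codimension at least $cq/30$ in $W$, and the ratio of this number to $d$ tends to infinity.

The spaces $S_i$ of the remaining triples and of the remaining members of $I_{k-2}$ have total dimension $O(d)$. They are general with respect to $Z$. Add them to $Z$ one at a time. At each step $y_i$ lies outside the current space, and by Lemma \ref{lm:avg} the dimension of $T_{y_i}$ modulo that space tends to infinity. So these $S_i$ are independent modulo $Z$.

What remains are the points underlying the tangent pairs in the other groups. They are general with respect to everything added so far. Hence $\dim U_k=\min\{w,u_k\}$, and Lemma \ref{lm:over} proves Proposition \ref{prop:mat}.

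\section{Secant dimensions for minimal orbits}\label{sec:orbits}

\begin{lm}\label{lm:weights}
Consider a sequence of non-linear minimal orbits of simple groups with $d\to\infty$. Then eventually $h\geq d^2/400$. If $w=o(d^3)$, then eventually $Y$ belongs to one of the six series of Section \ref{sec:mat}.
\end{lm}

\begin{proof}
We may assume that $G$ is classical. Write the highest weight in standard coordinates as $\lambda=\sum_{i=1}^n\lambda_i\varepsilon_i$, where $n\to\infty$. Exactly $d\leq n^2$ positive roots are not orthogonal to $\lambda$. Let $\Phi$ consist of those of the form $\varepsilon_i\pm\varepsilon_j$ with $i\neq j$. Then $|\Phi|\geq d-n$, and each index occurs in fewer than $2n$ elements of $\Phi$.

If $\alpha,\beta\in\Phi$ have no common index, then their copies of $\mathfrak{sl}_2$ commute. So the osculating space at the highest weight vector contains a non-zero vector of weight $\lambda-\alpha-\beta$. Each weight arises from at most three such sets $\{\alpha,\beta\}$. If $d\geq10n$, there are at least $(d-n)(d-5n)/2\geq d^2/5$ of these sets.

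If $d<10n$, then all but at most $20$ of the $\lambda_i$ are equal. Their common value can be normalised to zero in type $A$, and must be zero in the other types. If at least two of the $\lambda_i$ are non-zero, we find at least $(1-o(1))n^2$ sets $\{\alpha,\beta\}$. If only one is non-zero, then $Y$ is a Veronese re-embedding, of degree at least $2$, of a projective space or a quadric, and $h=\binom{d+1}2$. In every case $h\geq d^2/400$.

Now let $w=o(d^3)$. The Weyl orbit of $\lambda$ has $o(n^6)$ elements. So, with the same normalisation, at most five of the $\lambda_i$ are non-zero. Then $d=O(n)$ and $w=o(n^3)$. If $\sum|\lambda_i|\geq3$, then moving along roots $\varepsilon_i-\varepsilon_j$ gives a weight of $W$ with between three and five non-zero coordinates. Its Weyl orbit has at least $\binom n3$ elements, which is impossible. So $\sum|\lambda_i|\leq2$, and the non-linear possibilities are the six series.
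\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take a sequence of counterexamples with $c\to\infty$. By Subsection \ref{ssec:crit} we have $c<w-d$. So $w\to\infty$ and $Y$ is not linear.

Suppose that $d=1$, so that $Y$ is a rational normal curve. Distribute the tangent pairs so that every layer gets at most $w-r$ of them, or every layer gets at least $w-r$. The layers are good by Hermite interpolation, and Lemma \ref{lm:split} applies.

Suppose that $d\geq2$ is bounded. We may take $G$ to be fixed, of rank at least $2$. Since $w\to\infty$, some fundamental weight $\omega$ has coefficient at least $2$ in $\lambda$. The line bundle of $\lambda-\omega$ is then very ample on $Y$, and that of $\omega$ maps $Y$ onto a variety of dimension at least $2$. Multiply sections of these two bundles that vanish at $y$. By the Borel--Weil theorem the products lie in $W^*$. Their quadratic terms include all multiples of two independent linear forms on the tangent space. So $h\geq2d-1$, and Theorem \ref{thm:inv}(2) applies.

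Finally suppose that $d\to\infty$. If $c^2w/d^3$ is unbounded, then Theorem \ref{thm:inv}(1) applies to a subsequence, by Lemma \ref{lm:weights}. Otherwise $w=o(d^3)$ and $c^2=O(d)$. Then $Y$ belongs to one of the six series, and Proposition \ref{prop:mat} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:grass}]
For $c\leq r\leq w$, a general element of the cone over $rX$ is an injective map $C^*\to W$. Sending it to its image gives a dominant map onto the family in question, with fibres $\mathrm{GL}_c$. By Theorem \ref{thm:main} the cone has dimension $\min\{r(d+c),cw\}$. Subtract $c^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:semi}]
For a Segre product $Y_1\times Y_2$, the mixed second derivatives give $h=h(Y_1)+h(Y_2)+\dim Y_1\dim Y_2$. If no simple factor of $Y$ has dimension greater than $0.99d$, then the factors can be grouped into two parts of dimension at least $0.01d$ each. Otherwise the large factor is not linear, and Lemma \ref{lm:weights} applies to it. In both cases $w>h\geq d^2/1000$ once $d$ is large. Theorem \ref{thm:inv}(1) with $\delta=1/1000$ gives the result, and the bound on $w$ gives the last assertion.
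\end{proof}

\end{document}
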